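\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\uhp{\mathbb H}
\newcommand\eps{\varepsilon}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\title{Nonlinear resolvents and Loewner chains via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0pt
\parskip 4pt

\begin{abstract}
By a theorem of Hotta, Schlei{\ss}inger and Sugawa, the resolvent family of a holomorphic generator on a bounded convex domain in $\C^n$ is a decreasing Loewner chain and is the only solution of a Loewner-type equation. We give a short, self-contained proof which includes the existence of the resolvents and uses neither fixed point theorems nor evolution families. The argument also shows that on any convex domain without complex lines, the resolvent of a generator $G$ exists at time $t$ as soon as $z-tG(z)$ lies in the domain for one point $z$.
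\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $D\subset\C^n$ be a convex domain and let $G:D\to\C^n$ be the infinitesimal generator of a semigroup of holomorphic self-maps of $D$. We are concerned with the initial value problem
\begin{equation}\label{pde}
\frac{\partial}{\partial t}f_t(z)=f_t'(z)\cdot G(f_t(z))\quad (t\ge0,\ z\in D),\qquad f_0=I,
\end{equation}
where the prime stands for the Jacobian matrix in $z$ and $I$ is the identity. A solution is a family of holomorphic maps $f_t:D\to D$ which is differentiable in $t$ at each $z$ and satisfies \eqref{pde}. The characteristics of this equation turn out to be straight lines, and we put
\[
\varphi_t(z)=z-tG(z),\qquad D_t=\{z\in D:\varphi_t(z)\in D\}.
\]
A holomorphic map $J_t:D\to D$ with $\varphi_t\circ J_t=I$ is called a \emph{nonlinear resolvent} of $G$ at time $t$. A \emph{decreasing Loewner chain} is a family $(f_t)_{t\ge0}$ of univalent self-maps of $D$ which starts at $I$, is continuous in $t$ for locally uniform convergence, and satisfies $f_t(D)\subset f_s(D)$ for $s\le t$.

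Our aim is a simple proof of the main theorem of Hotta, Schlei{\ss}inger and Sugawa.

\begin{theorem}[{\cite[Theorems 1.1 and 4.7(1)]{HSS}}]\label{main}
Let $G$ be an infinitesimal generator on a bounded convex domain $D\subset\C^n$. Then $G$ has a unique nonlinear resolvent $J_t$ at every time $t\ge0$. The family $(J_t)_{t\ge0}$ is the unique solution of \eqref{pde}, it is a decreasing Loewner chain, and $\bigcap_{t\ge0}J_t(D)=G^{-1}(\{0\})$.
\end{theorem}

For generators vanishing at the origin, results of this kind go back to \cite{ESS20} in the unit disk and, under a normalization, to \cite{GHK20} in the unit ball. The planar case also appears in \cite[Theorem 9.1.6]{Sch20}.

The proof in \cite{HSS} rests on two substantial results. The resolvents are supplied by a theorem of Reich and Shoikhet \cite{RS96,RS97}, who construct resolvents for the difference quotients of the semigroup by a fixed point argument and then show that these converge. The chain property is deduced from the theory of evolution families on complete hyperbolic manifolds \cite{BCDM09}, once each $G\circ J_t$ is known to be a generator. We use neither result. Instead we prove the following statement directly, and Theorem \ref{main} follows from it by calculus.

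\begin{theorem}\label{exist}
Let $G$ be an infinitesimal generator on a convex domain $D\subset\C^n$ which contains no complex affine line.
\begin{itemize}
\item[(1)] If $t\ge0$ and $D_t\neq\emptyset$, then $\varphi_t:D_t\to D$ is biholomorphic. Thus $J_t$ exists if and only if $D_t\ne\emptyset$, and in that case it is unique and $J_t(D)=D_t$.
\item[(2)] If $D$ is bounded, then $D_t\ne\emptyset$ for all $t\ge0$.
\end{itemize}
\end{theorem}

The idea is that the pairs of points at Kobayashi distance less than a given number form an open convex set. A single convex combination then shows that $\varphi_t$ cannot decrease distances (Lemma \ref{key}). So $\varphi_t$ is injective on $D_t$, and its image is open and closed in $D$. The few facts about the distance that we need are proved below.

The ingredients have a history. For the convexity of the Kobayashi distance see Lempert \cite{Lem81} and Kuczumow and Stachura \cite{KS90}. Reich and Shoikhet already write the approximate resolvent equation as a convex combination, and identity \eqref{resid} is a form of the usual resolvent identity. The inequality of Lemma \ref{key} is due to them for the Hilbert ball \cite[Theorem 2.1]{RS97}, and to Bracci, Contreras and D\'iaz-Madrigal for smooth strongly convex domains \cite{BCDM10}. That the sets $D_t$ decrease is used in \cite{ESS20} for the disk and in the uniqueness proof of \cite{HSS}, which also works with characteristics. The simplification here comes from proving the inequality first, by a direct convexity argument, and reading off the existence of $J_t$ from it. No approximate resolvents have to be constructed or shown to converge.

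We know of no earlier statement of Theorem \ref{exist}\,(1) for general unbounded domains. It contains the existence results of \cite{HSS} for the half-plane and the strip.

The remaining sections have the following content.
\begin{itemize}
\item Section \ref{sec_disks} fixes the terminology and gives two elementary lemmas on analytic disks.
\item Section \ref{sec_exist} contains the proof of Theorem \ref{exist}.
\item Section \ref{sec_chain} completes the proof of Theorem \ref{main}.
\item Sections \ref{sec_time} and \ref{sec_unbdd} are complements on time-dependent fields and on unbounded domains.
\end{itemize}

\section{Semigroups and analytic disks}\label{sec_disks}

In Sections \ref{sec_disks} and \ref{sec_exist}, $D\subset\C^n$ is a convex domain without complex affine lines, for instance a bounded one. We write $\delta(z)$ for the Euclidean distance from $z$ to $\partial D$.

A holomorphic map $G:D\to\C^n$ is an \emph{infinitesimal generator} if there is a continuous semigroup $(F_s)_{s\ge0}$ of holomorphic self-maps of $D$, with $F_0=I$, such that
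\begin{equation}\label{gen}
G(z)=\lim_{s\downarrow0}\frac{F_s(z)-z}{s},\qquad z\in D.
\end{equation}
By a \emph{disk} we mean a holomorphic map $h$ from the unit disk $\D$ into $D$.

\begin{lemma}\label{compact}
For $a\in D$ and $0<r<1$ there are a compact set $Q\subset D$ and a constant $M$ such that $h(\zeta)\in Q$ and $\|h'(\zeta)\|\le M$ for all $|\zeta|\le r$ and all disks $h$ with $h(0)=a$.
\end{lemma}

\begin{proof}
The domain $D$ is the intersection of its supporting half-spaces $\{\Re L>0\}$, where $L(z)=\langle z-p,\nu\rangle$ with $p\in\partial D$ and $\|\nu\|=1$, and $\delta=\inf_L\Re L$ on $D$. Harnack's inequality for the functions $\Re L\circ h$ gives
\[
\delta(h(\zeta))\ge\frac{1-r}{1+r}\,\delta(a),\qquad |\zeta|\le r.
\]
This provides $Q$ if $D$ is bounded. In general the vectors $\nu$ span $\C^n$ over $\C$, as $D$ contains no complex line. So $h(\zeta)$ is still bounded, because the Schwarz lemma gives $|L(h(\zeta))-L(a)|\le\frac{2r}{1-r}\Re L(a)$. To obtain $M$, apply this with $(1+r)/2$ in place of $r$ and use Cauchy's estimate.
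\end{proof}

\begin{definition}
The \emph{Lempert function} of $D$ is
\[
\ell(a,b)=\inf\{r\in(0,1): h(0)=a \text{ and } h(r)=b \text{ for some disk } h\},\qquad a,b\in D.
\]
\end{definition}

(This is the hyperbolic tangent of the Kobayashi distance, but we use only the definition.) The Riemann mapping theorem, applied to the intersection of $D$ with a complex line through $a$ and $b$, shows that $\ell(a,b)<1$. By rescaling the variable, every $r\in(\ell(a,b),1)$ is realized by some disk. Composition and affine disks give, respectively,
\begin{equation}\label{basic}
\ell(F_s(a),F_s(b))\le\ell(a,b)\qquad\text{and}\qquad \ell(a,b)\le\frac{\|a-b\|}{\delta(a)}.
\end{equation}

\begin{lemma}\label{convex}
For $0<r<1$ the set $U_r=\{(a,b)\in D\times D:\ell(a,b)<r\}$ is convex and open in $\C^{2n}$, and its closure contains every pair with $\ell(a,b)\le r$.
\end{lemma}

\begin{proof}
Two elements of $U_r$ can be written as $(h_j(0),h_j(\rho))$, $j=1,2$, with the same $\rho<r$. Convex combinations of disks are disks, so $U_r$ is convex.

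If $\rho/r<\theta<1$, the disk $\zeta\mapsto h_1(\theta\zeta)$ passes through the same two points as $h_1$, now at $0$ and $\rho/\theta<r$. Its image is relatively compact in $D$, so it remains a disk when a small affine map is added. Hence $U_r$ is open.

If $\ell(a,b)\le r$, choose for small $\eps>0$ disks with $h_\eps(0)=a$ and $h_\eps(r+\eps)=b$. The pairs $(a,h_\eps(r-\eps))$ lie in $U_r$, and they tend to $(a,b)$ by the derivative bound of Lemma \ref{compact}.
\end{proof}

\section{Existence of nonlinear resolvents}\label{sec_exist}

The next lemma is the only place in the proof where the semigroup enters.

\begin{lemma}\label{key}
If $t\ge0$ and $a,b\in D_t$, then $\ell(a,b)\le\ell(\varphi_t(a),\varphi_t(b))$.
\end{lemma}

\begin{proof}
Put $x=(a,b)$ and $r=\ell(a,b)$, and let maps act on pairs componentwise. Suppose that the inequality fails, so that $0<r<1$ and $\varphi_t(x)\in U_r$. For $s>0$ we have
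\[
x=\frac{1}{1+s}\,F_{st}(x)+\frac{s}{1+s}\,y_s,\qquad\text{where}\quad y_s=x-\frac{F_{st}(x)-x}{s}.
\]
By \eqref{gen}, $y_s\to\varphi_t(x)$ as $s\downarrow0$, so $y_s\in U_r$ for small $s$. By \eqref{basic} and Lemma \ref{convex}, $F_{st}(x)\in\overline{U_r}$. A proper convex combination of a point of an open convex set and a point of its closure belongs to the set. Thus $x\in U_r$, which contradicts $\ell(a,b)=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
(1) Let $a\in D_t$, and take $Q_a$ and $M_a$ from Lemma \ref{compact} with $r=1/2$. If $b\in D_t$ satisfies $\|\varphi_t(a)-\varphi_t(b)\|<\delta(\varphi_t(a))/2$, then $\ell(a,b)<1/2$ by Lemma \ref{key} and \eqref{basic}. Therefore
\begin{equation}\label{est}
b\in Q_a\qquad\text{and}\qquad \|a-b\|\le M_a\,\ell(a,b)\le\frac{M_a}{\delta(\varphi_t(a))}\,\|\varphi_t(a)-\varphi_t(b)\|.
\end{equation}
The inequality shows that $\varphi_t$ is injective on the open set $D_t$ and, on letting $b\to a$, that $\varphi_t'(a)$ is invertible. So $\varphi_t$ maps $D_t$ biholomorphically onto a non-empty open subset of $D$.

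This subset is also closed in $D$. Indeed, let $b_j\in D_t$ and $\varphi_t(b_j)\to w\in D$. If $k$ is large, then \eqref{est} applies to $a=b_k$ and $b=b_j$ for all $j\ge k$. Hence $(b_j)$ has a limit point $b\in Q_a\subset D$, and $\varphi_t(b)=w$. Since $D$ is connected, $\varphi_t(D_t)=D$. The assertions about $J_t$ follow, because a resolvent necessarily takes its values in $D_t$.

(2) As $D$ is open and convex, for each $z\in D$ the times $t\ge0$ with $z-tG(z)\in D$ form an interval $[0,T_z)$ with $0<T_z\le\infty$. Consequently
\begin{equation}\label{nested}
D_t\subset D_s\quad\text{for } 0\le s\le t,
\end{equation}
and $D_t\neq\emptyset$ exactly when $t<T:=\sup_z T_z$. Suppose that $D$ is bounded and $T<\infty$. Fix $w\in D$ and put $\tau=T/2$. For $\tau\le t<T$ the point $z_t=J_t(w)$ satisfies
\begin{equation}\label{resid}
\varphi_\tau(z_t)=\frac{\tau}{t}\,w+\Big(1-\frac{\tau}{t}\Big)z_t.
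\end{equation}
Since $1/2<\tau/t\le1$, the right side lies in $C=\frac12(w+\overline D)$, a compact subset of $D$. So $z_t$ stays in the compact set $J_\tau(C)\subset D$ and has a limit point $z\in D$ as $t\uparrow T$. Then $\varphi_T(z)=w$, although $D_T=\emptyset$. Hence $T=\infty$.
\end{proof}

\section{Decreasing Loewner chains}\label{sec_chain}

\begin{proof}[Proof of Theorem \ref{main}]
Step 1 (The chain): By Theorem \ref{exist}, $J_t$ exists for all $t\ge0$, is unique, and maps $D$ biholomorphically onto $D_t$. The implicit function theorem for $z-tG(z)=w$ shows that $J_t(w)$ is smooth in $(t,w)$. Together with $J_0=I$ and \eqref{nested}, this says that $(J_t)$ is a decreasing Loewner chain. A bounded domain contains no ray, so $z$ lies in every $D_t$ if and only if $G(z)=0$.

Step 2 (The equation): Differentiating $\varphi_t(J_t(w))=w$ in $w$ and in $t$, we get
\[
\varphi_t'(J_t(w))\cdot J_t'(w)=I,\qquad \varphi_t'(J_t(w))\cdot\frac{\partial}{\partial t}J_t(w)=G(J_t(w)).
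\]
Multiplying the second identity on the left by $J_t'(w)$ gives \eqref{pde}.

Step 3 (Uniqueness): Let $(f_t)$ be any solution. It is uniformly bounded and pointwise continuous in $t$, so Cauchy's estimates make $f_t(z)$ and $f_t'(z)$ jointly continuous. By \eqref{pde}, $f_t(z)$ is then of class $C^1$ in $(t,z)$. Fix $\tau>0$ and $z\in D_\tau$. By \eqref{nested}, the curve $u(t)=f_t(\varphi_t(z))$ is defined on $[0,\tau]$, and
\begin{equation}\label{char}
\dot u(t)=f_t'(\varphi_t(z))\cdot\big(G(u(t))-G(z)\big),\qquad u(0)=z.
\end{equation}
Since $G$ is Lipschitz on compact subsets of $D$, we have $\|\dot u\|\le c\|u-z\|$ for some constant $c$. Gronwall's lemma gives $u\equiv z$. Thus $f_\tau\circ\varphi_\tau=I$ on $D_\tau$, that is, $f_\tau=J_\tau$.
\end{proof}

\section{Time-dependent vector fields}\label{sec_time}

Theorem \ref{exist} also yields the non-autonomous companion of Theorem \ref{main}. In \cite{HSS} the bounds on $G$ are required only for almost every $t$; one passes to the formulation below by setting $G=0$ on a null set of times. The regularity argument based on \eqref{shift} is taken from that paper.

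\begin{theorem}[{\cite[Theorem 1.3]{HSS}}]
Let $D\subset\C^n$ be a bounded convex domain. Let $G(t,z)$ be measurable in $t$, holomorphic in $z$ and locally bounded on $[0,\infty)\times D$. Suppose that each $H_t=\int_0^tG(s,\cdot)\,ds$ is an infinitesimal generator, and let $K_t$ be its resolvent at time $1$. Then $K_t(z)$ is locally Lipschitz in $(t,z)$ and, for some null set $N\subset[0,\infty)$,
\begin{equation}\label{pde2}
\frac{\partial}{\partial t}K_t(z)=K_t'(z)\cdot G(t,K_t(z))\quad(t\notin N,\ z\in D),\qquad K_0=I.
\end{equation}
No other family of holomorphic self-maps of $D$, locally absolutely continuous in $t$ at each $z$, solves this problem.
\end{theorem}

\begin{proof}
By Cauchy's estimates, the difference quotients of $t\mapsto H_t$ are locally equicontinuous in $z$. Lebesgue's differentiation theorem at a countable dense set of points therefore gives a null set $N$ off which they converge to $G(t,\cdot)$ locally uniformly.

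Put $\psi_t=I-H_t$ and $z=K_t(w)$. For $s$ near $t$ we have $\psi_s(z)\in D$, hence $K_s(\psi_s(z))=z$ by Theorem \ref{exist}. In other words,
\begin{equation}\label{shift}
K_s(w)-K_t(w)=K_s(w)-K_s\Big(w-\int_t^sG(\sigma,z)\,d\sigma\Big).
\end{equation}
The first and second derivatives of $K_s$ are locally bounded, uniformly in $s$. So \eqref{shift} shows that $K_t(w)$, and with it $K_t'(w)$, is jointly continuous. In particular $z$ stays in a compact set when $(t,w)$ does, and \eqref{shift} now gives the Lipschitz bound. Dividing \eqref{shift} by $s-t$ and letting $s\to t\notin N$ gives \eqref{pde2}.

Let $(f_t)$ be a second solution. As in Step 3, $f_t(z)$ and $f_t'(z)$ are jointly continuous, so the integrand in $f_t=I+\int_0^tf_s'\cdot G(s,f_s)\,ds$ is locally bounded. Hence $f_t(z)$ is locally Lipschitz, and the argument of the first paragraph applies to it. This justifies the chain rule almost everywhere along Lipschitz curves.

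Suppose that $f_\tau=K_\tau$. Choose an open ball $B$ with $\overline B\subset K_\tau(D)$ and $\eps>0$ with $\psi_t(\overline B)\subset D$ for $\tau\le t\le\tau+\eps$. For $z\in B$ the curve $u(t)=f_t(\psi_t(z))$ satisfies
\[
\dot u(t)=f_t'(\psi_t(z))\cdot\big(G(t,u(t))-G(t,z)\big)\quad\text{a.e.},\qquad u(\tau)=z,
\]
so $u\equiv z$ by Gronwall's lemma. For $\tau\le t\le\tau+\eps$ we thus have $f_t=K_t$ on the open set $\psi_t(B)$, and hence on $D$. The set of times at which $f_t=K_t$ is also closed and contains $0$, so it is all of $[0,\infty)$.
\end{proof}

\section{Unbounded domains}\label{sec_unbdd}

We return to time-independent $G$. If the convex domain $D$ contains no complex line, then by Theorem \ref{exist} the resolvents exist precisely for $0\le t<T$, where
\begin{equation}\label{life}
T=\sup\{t\ge0: z-tG(z)\in D\text{ for some }z\in D\}.
\end{equation}
On this interval they have decreasing images and solve \eqref{pde}, as in Steps 1 and 2.

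\begin{remark}
Conversely, on an arbitrary convex domain, a $C^1$ solution of \eqref{pde} on an interval starting at $0$ consists of resolvents (compare \cite[Theorem 4.7(2)]{HSS}). Indeed, \eqref{char} gives $f_t\circ\varphi_t=I$ on $D_t$. So $\varphi_t(D_t)$ is open and $\varphi_t\circ f_t=I$ there. By the identity theorem, $D_t\neq\emptyset$ if and only if $\varphi_t\circ f_t=I$ on $D$. The first condition is open in $t$, the second is closed, and both hold at $t=0$. Hence both hold on the whole interval.
\end{remark}

\begin{example}
Let $G$ be a generator on the upper half-plane $\uhp$ with $\Im G\ge0$. Then \eqref{life} reads $T=1/b$ with $b=\inf_{z\in\uhp}\Im G(z)/\Im z$. By the Nevanlinna representation, $b=\lim_{y\to\infty}G(iy)/(iy)$. This is the existence statement of \cite[Theorem 1.5(1)]{HSS}, which is proved there by means of free convolution.
\end{example}

\begin{example}
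For any generator $G$ on the strip $D=\{|\Im z|<\pi/2\}$, formula \eqref{life} gives
\[
T=\sup_{z\in D}\frac{\pi/2+\operatorname{sgn}(\Im G(z))\,\Im z}{|\Im G(z)|},
\]
where the quotient is $\infty$ if $\Im G(z)=0$. Restricting the supremum to real $z$ yields the lower bound of \cite[Theorem 3.3]{HSS}.
\end{example}

\begin{example}
If the semigroup leaves some bounded convex subdomain invariant, then Theorem \ref{exist}\,(2) for that subdomain gives $T=\infty$. For planar semigroups with a finite Denjoy--Wolff point, such subdomains are constructed in the proof of \cite[Theorem 1.4]{HSS}.
\end{example}

\end{document}
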